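# Linear capture time for straight-line cops and robbers in curved regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cop and a robber move alternately along straight segments in a planar region. Lubiw, Snoeyink and Vosoughpour proved that in a splinegon with $n$ arcs and link diameter $d$ the cop wins in $O(n^2+d)$ moves, and asked whether this is optimal. We prove that $d+8n$ moves suffice, which is optimal up to a constant factor. More precisely, from every starting point the capture time exceeds the link eccentricity by at most $8n$. We also answer their question about polygons with holes: three cops do not suffice, and $\Omega(n^{1/3})$ may be needed.

## 1. Introduction

Two points of a compact planar set $R$ *see* each other if the segment between them lies in $R$. The cop starts at $s\in R$, and then the robber chooses a starting point. They move alternately, cop first, with full information. A player may move to any point that he sees. The cop wins by moving to the robber's position.

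Let $T(R,s)$ be the least number of cop moves that guarantees capture. Let $\rho(R,s)$ be the *link eccentricity* of $s$: the least $\rho$ such that every point of $R$ is joined to $s$ by a path in $R$ with at most $\rho$ segments. The *link diameter* is $d=\sup_s\rho(R,s)$. A stationary robber shows that $T(R,s)\ge\rho(R,s)\ge d/2$.

A *splinegon* with $n\ge2$ arcs is a compact region bounded by a Jordan curve made of $n$ arcs, each lying on the boundary of its own convex hull. We do not assume smoothness.

### Previous results

Lubiw, Snoeyink and Vosoughpour [4] proved the following.

- In a splinegon the cop wins in $O(n^2+d)$ moves. This is their main theorem.
- In a simple $n$-gon the cop wins in $n$ moves. As noted in [3], the proof gives a bound linear in the number of reflex vertices.
- Some $n$-gons of link diameter 3 require $\Omega(n)$ moves. The worst case for splinegons is $\Omega(n+d)$.

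They asked whether $\Omega(n^2+d)$ moves can be necessary [4, Open Problem 3]. Vosoughpour's thesis [5] reports that their strategy may take quadratically many moves, while the best lower bound is linear. I know of no later improvement.

For polygons with holes, they showed that three cops may be needed and asked whether three suffice [4, Open Problem 1]. Three do suffice when moves are instead limited by Euclidean length [2].

### New results

**Theorem 1.** Let $R$ be a splinegon with $n$ arcs and finite link diameter $d$. For every $s\in R$,
$$\rho(R,s)\le T(R,s)\le \rho(R,s)+8n\le d+8n .$$

With the lower bound of [4], the worst-case capture time is therefore $\Theta(n+d)$.

A *chain* of a simple polygon is a maximal boundary path all of whose vertices are reflex. It is a closed set and may be a single vertex. For polygons, the number of reflex vertices can be replaced by the number of chains, at the cost of the unavoidable term $\rho$.

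**Theorem 2.** If $R$ is a simple polygon with $k$ chains, then $T(R,s)\le\rho(R,s)+4k$ for every $s\in R$.

**Theorem 3.** For every prime power $q$ there is a polygon with holes, with $O(q^3)$ vertices, in which the robber evades $\lfloor q/2\rfloor$ cops forever. Hence polygons with holes and at most $n$ vertices can require $\Omega(n^{1/3})$ cops.

### Method

Three ideas come from [4]: the cop moves along the extension of the first segment of a shortest path, the robber's territory shrinks, and some moves are charged to bends of a minimum-link path. The quadratic term in [4] arises because the cop stops at every common tangent.

We use no such stopping rule. We define a rank with only $4k$ values and divide the robber's replies into two classes. At every generic stopping point, all replies in at least one class lower the rank (Lemma 6). An intermediate-value argument then finds a place where both classes can be handled. We do this in a polygon slightly larger than $R$, allow the cop small errors, and remove the errors by compactness. The theorems bound the number of moves; no claim is made about the time needed to compute a move.

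## 2. Gates and tangents

In Sections 2–5, $P$ is a simple polygon with $k$ chains and no three collinear vertices. The robber moves along segments in a compact set $R\subset\operatorname{int}P$. Visibility and shortest paths refer to $P$.

We use the following standard facts.

- A simple polygon has at least three convex vertices.
- Shortest paths are unique and polygonal, and their length is continuous in the endpoints. They bend only at reflex vertices. At a bend, both incident edges of $P$ lie in the closed wedge of angle less than $\pi$ formed by the path.
- A *chord* is a segment with ends on $\partial P$ and relative interior in $\operatorname{int}P$. It splits $P$ into two polygons, each containing the shortest path between any two of its points. Consequently, polygons cut off by chords along nested boundary arcs are nested.

### Gates

A *gate* is a triple $g=(a,b,e)$ of boundary points, in this order on a line $\ell$, such that:

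- $ab$ and $be$ are chords, and $e$ is not a vertex;
- $b$ is a reflex vertex whose two edges leave $\ell$ on the same side, called the *pocket side*.

The two chords split $P$ into three polygons. One is the *pocket* $Q$, cut off by $be$ on the pocket side. Another, $H$, has the whole segment $ae$ on its boundary. We also require the angle of $H$ at $a$ to be less than $\pi$, which is automatic if $a$ is not a vertex. The angles of $H$ at $e$, and of $Q$ at $b$ and $e$, are always less than $\pi$.

Call $a$ the *back end* and the segment $W=be$ the *window*. The *open pocket* $Q^\circ=Q\setminus W$ is the interior of $Q$ relative to $P$. The *span* is the boundary arc from $a$ through $e$ to $b$, linearly ordered in that direction. Interval notation always refers to boundary arcs; for example, $[e,b]$ is the *pocket arc*.

The gate is *left* or *right* according to its pocket side, as seen when travelling from $a$ to $e$. The span of a left gate runs counterclockwise.

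A vertex $v$ is a *tangent from* an interior point $c$ if $c$ sees $v$, the line $cv$ contains no other vertex, and both edges at $v$ lie on the same side of that line. Then $v$ is reflex. Extend the segment $cv$ beyond $c$ to the first boundary point $v^*$, and beyond $v$ to the first boundary point $\hat v$. This gives a gate
$$g(c,v)=(v^*,v,\hat v),$$
whose whole window is seen from $c$. Call $v$ a left or right tangent according to this gate.

**Lemma 4.** Let $g=(a,b,e)$ be a gate.

1. No two of $a,b,e$ lie on the same chain. Each chain meets the span in an interval or not at all.
2. Suppose that a segment $pp'\subset\operatorname{int}P$ has $p\notin Q^\circ$ and $p'\in Q^\circ$. Then it meets $\ell$ in exactly one point, which is in the open window. The point $p'$ is strictly on the pocket side of $\ell$, and $p$ is not.
3. Suppose that $p\in\operatorname{int}Q$ and that $t\notin[e,b]$ is a tangent from $p$. Then $t\in(a,e)$, the segment $pt$ crosses the open window, and $t$ is a tangent from the crossing point.
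4. If $v$ is a right tangent from $c$, then $c$ sees no point of the chain of $v$ that comes after $v$ counterclockwise. If $v$ is a left tangent, then $c$ sees no point of that chain before $v$.

*Proof.* (1) Each of the three polygons has at least three convex vertices. Hence each of the three boundary arcs between $a,e,b$ has a convex vertex of $P$ in its relative interior. Both assertions follow.

(2) The segment meets $W$ and avoids $b$ and $e$. If it lay in $\ell$, it would lie in $W$, contrary to $p'\in Q^\circ$. So it meets $\ell$ once, and continues from there into $Q$.

(3) The segment $pt$ meets $\partial P$ only at $t$. By (2), it leaves $Q$ by crossing the open window. It cannot meet $\ell$ again, so it stays in $H$.

(4) The pocket arc of $g(c,v)$ contains a convex vertex, so the specified part of the chain lies in the open pocket of $g(c,v)$. A segment in $P$ from $c$ to this open pocket would have to meet its window. It would then lie on the ray $cv$, which leaves $P$ at $\hat v$ without entering the open pocket. ∎

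### Looking from the window

When discussing a fixed gate $g$, we reflect and rotate so that it is a left gate with $\ell$ vertical and $e$ above $b$. Along $W$, the polygon $Q$ is on the left and $H$ is on the right.

Let $c$ be in the open window. Segments from $c$ in different directions do not cross, which gives the usual ordering of visible points:

> **Order property.** Boundary points seen from $c$ to the right of $\ell$ lie in $(a,e)$, and those seen to the left lie in $(e,b)$. On either side, a point seen along a line of greater slope comes later in the span. On a single ray, a grazed vertex whose edges are to the right of the ray precedes the point where the ray leaves $P$. One whose edges are to the left follows that point.

From now on, tangents from a point of $W$ are understood to lie off $\ell$. Call a tangent $v$ from $c$ *upper* or *lower* according as its edges lie above or below the line $cv$:

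| | $v\in(e,b)$ | $v\in(a,e)$ |
|---|---|---|
| lower | left tangent | right tangent |
| upper | right tangent | left tangent |

The pocket of $g(c,v)$ lies in $Q$ in the first column, and in $H$ in the second.

Call $c$ *generic* if it lies on no line through two vertices, except possibly $\ell$. All but finitely many points of the open window are generic.

Suppose that the robber moves from $r\in Q^\circ$ to $r'$. By Lemma 4(2), $r'\in Q\cup H$. Suppose also that a generic $c$ does not see $r'$. The shortest path from $c$ to $r'$ stays in $Q$ or in $H$, and its first bend $v$ is a tangent from $c$. The path enters the open pocket of $g(c,v)$ at $v$. By uniqueness of shortest paths, it never returns to the window of that gate. Thus **$r'$ lies in the open pocket of $g(c,v)$.** We say that $r'$ has *upper* or *lower type at $c$* according to $v$.

We need one more observation.

> **Crossing property.** Suppose that the robber moves from $r\in Q^\circ$ into the open pocket of $g(c,v)$, where $v\in(a,e)$. Then $r$ is strictly left of $\ell$, and the move crosses $W$ at a point $p$. Both $r$ and $p$ are strictly below the line $cv$ if $v$ is upper, and strictly above it if $v$ is lower.

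To see this, apply Lemma 4(2) to both gates. The move meets the line $cv$ on the window of $g(c,v)$. That window is strictly right of $\ell$, so this happens after $p$.

## 3. The rank of a gate

Let $u$ be the first vertex in $(a,e)$ that is a tangent from some point of the open window. If there is none, put $u=e$. The *core* of $g$ is
$$I(g)=[u,b].$$
Let $N(g)$ be the number of chains meeting the core. By Lemma 4(1), these chains are linearly ordered along the span. Let $\beta$ be the first and $\gamma$ the last. Thus $b\in\gamma$ and $e\notin\gamma$. Define
$$
L(g)=\begin{cases}
0&\text{if }a\in\beta,\\
1&\text{if }\beta\subset(a,e),\\
2&\text{if }e\in\beta,\\
3&\text{if }\beta\cap[a,b]\subset(e,b].
\end{cases}
$$
Exactly one case holds. The *rank* of $g$ is the pair $(N(g),L(g))$, ordered lexicographically. There are at most $4k$ ranks.

A gate $g'$ *improves* $g$ if $I(g')\subseteq I(g)$ and $g'$ has smaller rank. We note:

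> **(∗)** If $I(g')\subseteq I(g)$ and the back end of $g'$ lies on a chain meeting $I(g)$, then $N(g')<N(g)$ or $L(g')=0$.

Indeed, if $N(g')=N(g)$, the same chains meet both cores, and the chain through the back end of $g'$ comes first in its span.

If $L(g)=3$, then $u=e$: no vertex in $(a,e)$ is a tangent from the window, and the core is the pocket arc.

If $L(g)\le2$, define a vertex $m\in[a,e)$ by
$$
m=\begin{cases}
\text{the last vertex of }\beta&\text{if }L(g)=0,\\
\text{the first vertex of }\beta&\text{if }L(g)\in\{1,2\}.
\end{cases}
$$
In the second case, every tangent $t\in(a,e)$ from the window satisfies $t\ge m$.

**Lemma 5.** Let $v$ be a lower tangent from a generic $c\in W$, and let $g'=g(c,v)$. Write $\{v,v^*\}=\{x,y\}$ with $x\in(a,e)$ and $y\in(e,b)$. Then $I(g')\subseteq I(g)$. Moreover, $g'$ improves $g$ if

- (i) $y\notin\gamma$, or
- (ii) $L(g)\le2$ and $x>m$.

*Proof.* As a set, the span of $g'$ is $[x,y]$. If $v=x$, then $x\ge u$, so this whole span lies in $I(g)$. If $v=y$, then the pocket arc of $g'$ lies in $[e,b]$ and its window lies in $Q^\circ$. By Lemma 4(3), every tangent from that window lies in $I(g)$. In both cases $I(g')\subseteq I(g)$.

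Under (i), $\gamma$ misses $[x,y]$, so $N(g')<N(g)$.

Now assume (ii) and $y\in\gamma$. If $x\notin\beta$, then $\beta$ misses $[x,y]$, and again $N(g')<N(g)$. If $x\in\beta$, then $x>m$ forces $L(g)\ge1$. The back end of $g'$ lies on $\beta$ or $\gamma$, so (∗) finishes the proof. ∎

## 4. Where to stop on the window

Fix a gate $g$ and a robber position $r\in Q^\circ$. A tangent $v$ from $c$ is *reachable* if the robber has a move from $r$ that ends in the open pocket of $g(c,v)$. Call a generic point $c\in W$

- *low* if $g(c,v)$ improves $g$ for every reachable upper tangent $v$;
- *high* if $g(c,v)$ improves $g$ for every reachable lower tangent $v$.

The next lemma is the main step.

**Lemma 6.** Every generic point of $W$ is low or high.

*Proof.* Suppose that $c$ is not low. Choose a reachable upper tangent $z$ such that $h=g(c,z)$ does not improve $g$. Let $v$ be any reachable lower tangent, and define $g',x,y$ as in Lemma 5. We show that $g'$ improves $g$. Write $\lambda_z$ and $\lambda_v$ for the distinct lines $cz$ and $cv$.

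**Case 1: $z\in(a,e)$.** Then $L(g)\le2$. Also $z\ge m$. This was noted above when $L(g)\in\{1,2\}$. When $L(g)=0$, the point $c$ sees $a\in\beta$ and $z$ is a left tangent, so Lemma 4(4) gives $z\notin\beta$, and hence $z>m$.

Consider a robber move from $r$ into the open pocket of $h$. By the crossing property, $r$ is strictly left of $\ell$ and strictly below $\lambda_z$, and the move crosses $W$ below $c$.

The point $r$ is not in the open pocket of $g'$. This is clear if $v\in(a,e)$. If $v\in(e,b)$ and $r$ were in that pocket, the move just considered would leave it by crossing $\lambda_v$ from below, at a point left of $\ell$. It would then cross $W$ above $c$, a contradiction.

Since $v$ is reachable, Lemma 4(2) now shows that $r$ is on or above $\lambda_v$. But $r$ is left of $\ell$ and strictly below $\lambda_z$. Therefore $\lambda_v$ has greater slope than $\lambda_z$. The order property gives $x>z\ge m$, and Lemma 5(ii) applies.

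In the remaining cases $z\in(e,b)$, so $z$ is a right tangent and $z^*\in(a,e)$. Since $c$ sees $b$, Lemma 4(4) gives $z\notin\gamma$.

**Case 2: $z\in(e,b)$, $L(g)\le2$ and $z^*>m$.** If $\lambda_v$ has greater slope than $\lambda_z$, then $x>z^*>m$. Otherwise $y<z$, and so $y\notin\gamma$. Lemma 5 applies in both cases.

**Case 3: $z\in(e,b)$, and either $L(g)=3$ or $z^*<m$.** This is the only case left, because $z^*$ is not a vertex. We first prove that
$$I(h)\subseteq[z,b].\tag{1}$$

As a set, the span of $h$ runs counterclockwise from $z$ through $b$ and $a$ to $z^*$. Its pocket arc $[z,\hat z]$ lies in $[z,b]$. So if (1) fails, some vertex $t$ of this span outside $[z,b]$ is a tangent from a point $p$ of the open window of $h$. By Lemma 4(3), $t\in(a,z^*)$, and $t$ is also a tangent from the point $p'$ where $pt$ crosses $W$.

This rules out $L(g)=3$. Hence $t<z^*<m$, which also rules out $L(g)\in\{1,2\}$. So $L(g)=0$, and the three points $a<t<z^*$ all lie on $\beta$. Now apply Lemma 4(4) twice. Since $p'$ sees $a$, the vertex $t$ is not a left tangent from $p'$. Since $p$ sees $z^*$, it is not a right tangent from $p$. But $p$ and $p'$ see $t$ in the same direction. This contradiction proves (1).

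If $z\notin\beta$, then (1) shows that $h$ improves $g$, contrary to its choice. Thus $z\in\beta$, and so $L(g)\ge2$.

We cannot have $v\in(a,e)$. Such a $v$ would be a reflex vertex of the core preceding $z$, so it would lie on $\beta$. It would also be a right tangent from a point that sees $z$, contrary to Lemma 4(4).

Hence $v=y\in(e,b)$. By Lemma 5(i), we may assume that $v\in\gamma$, so that $v>z$. The order property gives $\hat v>z$. Since $c$ sees $\hat v$ and $z$ is a right tangent, $\hat v\notin\beta$. Thus $\beta$ ends before $\hat v$. Either $N(g')<N(g)$, or $\beta$ is still the first chain of the core of the left gate $g'$. In the latter case $L(g')\le1<L(g)$. So $g'$ improves $g$. ∎

**Lemma 7.** If $L(g)\le2$, every generic $c\in W$ sufficiently close to $e$ is high.

*Proof.* Let $f$ be the edge containing $e$. A point $c$ close enough to $e$ sees no vertex strictly on the opposite side of the line of $f$. An endpoint of $f$ cannot be a lower tangent, since $e$ lies above every nonvertical line through $c$. No other vertex is on the line of $f$.

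So every lower tangent $v$ is strictly on the same side of that line as $c$. For each of the finitely many vertices $v$ on this side, the ray from $v$ through $c$ meets the line of $f$ at a point tending to $e$ as $c\to e$. Hence, for $c$ close enough to $e$, every lower tangent has $v^*$ in the relative interior of $f$.

If $v^*=x$, then $x$ follows every vertex in $[a,e)$, so $x>m$. If $v^*=y$, then $y\notin\gamma$, because $e\notin\gamma$. Apply Lemma 5. ∎

The last lemma handles a reply whose type changes between two points of the window.

**Lemma 8.** Let $c^+\in W$ be generic, and let $c^-\in W$ be below it, either generic or equal to $b$. Suppose that the robber moves from $r$ to a point $r'$ that is seen from no point of the segment $J=c^-c^+$. Suppose that $r'$ has upper type at $c^+$ and, if $c^-\ne b$, lower type at $c^-$.

Then some gate $g'$ improves $g$, has $r'$ in its open pocket, and has its whole window visible from a point of $J$.

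*Proof.* If $r'\in H$, the crossing property shows that the robber crossed $W$ within $J$. The crossing point sees $r'$, a contradiction. So $r'\in Q$.

For $p\in J$, let $\tau(p)\in\{\text{left},\text{right}\}$ be the direction of the first bend of the shortest path from $p$ to $r'$. These paths lie in $Q$ and bend only at reflex vertices in $(e,b)$. We have $\tau(c^+)=\text{right}$.

*Suppose first that $\tau$ is constant.* Then $c^-=b$, and the path from $b$ first bends right, at a vertex $v$. The segment $bv$ is not an edge, since the edge of the pocket arc at $b$, traversed from $b$, has the exterior on its left. Extend $bv$ to the next boundary point $e'$, which lies in $(e,b)$. Then $g'=(b,v,e')$ is a right gate, whose span as a set is $[v,b]$. The angle condition at its back end holds because that angle is part of the angle of $Q$ at $b$.

*Suppose next that $\tau$ is not constant.* Since $J$ is connected, there are points $p_j\to p$ in $J$ with $\tau(p_j)\ne\tau(p)$. After passing to a subsequence, the shortest paths from the $p_j$ all have the same sequence of bends $v_1,v_2,\dots$. By continuity of length, their limit is the shortest path from $p$.

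This limit goes straight through $v_1$, since otherwise $\tau(p_j)=\tau(p)$ for large $j$. As $p$ does not see $r'$, the second bend $v_2$ exists. Its direction is $\tau(p)$, opposite to that of the bends at $v_1$. So the exterior wedges of $P$ at $v_1$ and $v_2$ lie on opposite sides of the line $v_1v_2$. In particular, $v_1v_2$ is not an edge. Also $p\ne b$, because no three vertices are collinear.

Extend $v_1v_2$ to the next boundary point $e'$. Then $g'=(v_1,v_2,e')$ is a gate. By the order property at $p$, the point $e'$ lies between $v_1$ and $v_2$ in $(e,b)$.

In both cases a point of $J$ sees the window of $g'$, and the shortest path from that point to $r'$ enters the open pocket of $g'$ and stays there. The span of $g'$ lies in $(e,b]\subseteq I(g)$, and its back end is a reflex vertex. If $N(g')=N(g)$, then $\beta$ meets $(e,b]$, so $L(g)\ge2$, while (∗) gives $L(g')=0$. Thus $g'$ improves $g$. ∎

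## 5. The strategy

For a set $X$, write $X_\varepsilon$ for its closed $\varepsilon$-neighbourhood.

**Proposition 9.** Let $s\in R$ lie on no line through two vertices of $P$, and let $\rho=\rho(R,s)$ be finite. For every $\varepsilon>0$, a cop who starts at $s$ and may move along segments in $P_\varepsilon$ captures a robber moving in $R$ within $\rho+4k$ moves.

*Proof.* If $s$ sees the robber, one move suffices. Otherwise the first bend $v$ of the shortest path to the robber is a tangent from $s$. Put $g_1=g(s,v)$.

Until the cop can capture, we maintain the following invariant before his $i$th move:

> The robber is in the open pocket $Q_i^\circ$ of a gate $g_i$, and the cop is within $\varepsilon$ of a point that sees the whole window $W_i$.

The cop can therefore move to any point of $W_i$ along a segment in $P_\varepsilon$.

**Choosing the move.** Write $g_i=(a,b,e)$. Put $c_0=b$, and choose generic points $c_1,\dots,c_M$ in upward order on $W_i$ with $|c_j-c_{j-1}|\le\varepsilon$. Take $c_M$ so close to $e$ that the segment $c_Me$ misses $R$. If $L(g_i)\le2$, also take it close enough to be high, by Lemma 7.

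*Case A: some $c_j$ is high.* The cop moves to the first such point. By Lemma 6, $c_{j-1}$ is low or equals $b$. Let the robber move to $r'$, and use the first applicable rule.

1. If a point of the segment $c_{j-1}c_j$ sees $r'$, the cop captures on his next move.
2. If $r'$ has lower type at $c_j$, with first bend $v$, put $g_{i+1}=g(c_j,v)$.
3. If $j>1$ and $r'$ has upper type at $c_{j-1}$, with first bend $v$, put $g_{i+1}=g(c_{j-1},v)$.
4. Otherwise, take $g_{i+1}$ from Lemma 8.

Under rules 2–4 the invariant is maintained and $g_{i+1}$ improves $g_i$.

*Case B: no $c_j$ is high.* Then $L(g_i)=3$ and $c_M$ is low. The cop moves to $c_M$. If he sees the robber after the reply, he captures. Otherwise put $g_{i+1}=g(c_M,v)$, where $v$ is the first bend towards the robber. The invariant is maintained.

If $v$ is upper, then $g_{i+1}$ improves $g_i$. If $v$ is lower, then $I(g_{i+1})\subseteq I(g_i)$ by Lemma 5, and the rank does not increase because $L(g_i)=3$. Call step $i$ a *stall* if the rank is unchanged.

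**Counting stalls.** Consider any initial sequence $g_1,\dots,g_t$ of gates arising in play. The cores are nested, and every step that is not a stall lowers the rank. Let $\sigma$ be a path in $R$ with at most $\rho$ segments from $s$ to the robber's position in $Q_t^\circ$.

Every pocket arc lies in the span of $g_1$. So every pocket lies in the polygon cut off along that span. Since $s$ lies on the chord bounding that polygon, $s\notin Q_i^\circ$ for all $i$.

Let $i<t$ be a stall, with $c_M$ and $v$ as in Case B. Both $g_i$ and $g_{i+1}$ have $L=3$, so their cores are their pocket arcs. In particular $v\in(e,b)$ and $W_{i+1}\subset Q_i^\circ$. All later pocket arcs lie in $I(g_{i+1})$, so
$$Q_j^\circ\subseteq Q_{i+1}^\circ\subseteq Q_i^\circ\qquad(i+1\le j\le t).\tag{2}$$

Hence $\sigma$ has a segment $pp'$ with $p\notin Q_{i+1}^\circ$ and $p'\in Q_{i+1}^\circ$. By Lemma 4(2), the part of this segment from $p$ to $W_{i+1}$ lies on or above the line $c_Mv$. If $p\notin Q_i^\circ$, this part must meet $W_i$, and can do so only on the segment $c_Me$. But that segment misses $R$. Therefore
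$$p\in Q_i^\circ\setminus Q_{i+1}^\circ,$$
and $p$ is an internal vertex of $\sigma$.

By (2), these sets are disjoint for different stalls. So there are at most $\rho-1$ stalls, and $t\le4k+\rho-1$. The sequence of gates ends only when the cop can capture on the following move. He therefore wins within $\rho+4k$ moves. ∎

## 6. Proofs of Theorems 1 and 2

Call a compact region $R$ *$k$-approximable* if, for every $\varepsilon>0$, there is a simple polygon $P$ with at most $k$ chains such that $R\subset\operatorname{int}P$ and $P\subseteq R_\varepsilon$.

**Proposition 10.** If $R$ is $k$-approximable and $\rho(R,s)$ is finite, then $T(R,s)\le\rho(R,s)+4k$.

*Proof.* Let $\mathcal W_t^\delta$ be the set of pairs $(c,r)\in R_\delta\times R$ from which the cop, moving first and using segments in $R_\delta$, captures within $t$ moves a robber moving in $R$.

Delete any straight vertices of an approximating polygon and perturb the others slightly. This gives the general position required in Proposition 9 without increasing the number of chains. Hence $(s,r)\in\mathcal W_{\rho+4k}^\delta$ for every $r\in R$ and every $\delta>0$. It remains to prove the following claim:

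> If $\delta_j\to0$, $c_j\to c$ and $(c_j,r)\in\mathcal W_t^{\delta_j}$ for all $j$, then $(c,r)\in\mathcal W_t^0$.

Use induction on $t$. Choose winning first moves $c_j'$, and pass to a subsequence with $c_j'\to c'$. Since $R$ is closed, the segment $cc'$ lies in $R$. If $c_j'=r$ infinitely often, then $c'=r$ and we are done. This covers $t=1$.

Otherwise, for all large $j$, every legal reply $r'$ satisfies $(c_j',r')\in\mathcal W_{t-1}^{\delta_j}$. By induction, $(c',r')\in\mathcal W_{t-1}^0$ for every such $r'$. So $c'$ is a winning first move. ∎

**Proof of Theorem 2.** Delete straight vertices and translate each edge line slightly outward. The resulting simple polygon has the same angles and contains $R$ in its interior. So $R$ is $k$-approximable, and Proposition 10 applies. ∎

Theorem 1 follows from Proposition 10 and the next lemma.

**Lemma 11.** A splinegon $R$ with $n$ arcs is $2n$-approximable.

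*Proof.* Let the arc $\Gamma_i$ run from $v_i$ to $v_{i+1}$. It lies on the boundary of a compact convex set $K_i$ with nonempty interior; if $\Gamma_i$ is straight, take a triangle. Choose axes so that no $\Gamma_i$ contains an axis-parallel segment. This excludes only countably many directions. Near each of its ends, every $\Gamma_i$ is then strictly monotone in both coordinates.

*Near the vertices.* Let $D_i$ be the closed axis-parallel square of side $\eta$ centred at $v_i$. For small $\eta$ these squares are disjoint, and $D_i\cap\partial R$ consists of one end piece of each incident arc, each meeting $\partial D_i$ once.

These two points divide $\partial D_i$ into two open arcs. The interior and exterior of $R$ are connected, and each has points both inside and outside $D_i$. So one of the two open arcs is interior to $R$ and the other is exterior.

*Along the arcs.* Choose a closed subarc $\Gamma_i'\subset\Gamma_i\setminus\{v_i,v_{i+1}\}$ with ends in $\operatorname{int}D_i$ and $\operatorname{int}D_{i+1}$. Scale it about an interior point of $K_i$ by a factor close to, but different from, 1. The copy misses $\partial K_i$. It also misses the other arcs, from which $\Gamma_i'$ has positive distance.

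The copies with factors slightly above 1 form a connected set, as do those with factors slightly below 1. Together with $\Gamma_i'$, they cover a neighbourhood of an inner point of $\Gamma_i'$. So one of the two families lies in the exterior of $R$.

Choose a copy from that family very close to $\Gamma_i'$, and inscribe a fine polygonal path in it. We may arrange that these $n$ paths are pairwise disjoint and exterior to $R$, that the $i$th has its ends inside $D_i$ and $D_{i+1}$, and that it meets no other square. Trim it to a subpath $\pi_i$ from $\partial D_i$ to $\partial D_{i+1}$ with no other point in a square. Join consecutive paths along the exterior arcs of the squares. This gives a simple closed polygonal curve disjoint from $R$. Let $P$ be the polygon it bounds.

*Containment.* If the approximations are fine enough, $\partial P$ and $\partial R$ can be parametrised so that corresponding points are within $3\eta$. They then have the same winding number about every point farther than $3\eta$ from $\partial R$. Thus $P\subseteq R_{3\eta}$, and for small $\eta$ the interior of $P$ contains a point of $R$. Since $R$ is connected and misses $\partial P$, we get $R\subset\operatorname{int}P$.

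*Counting chains.* Delete straight vertices. The set $\operatorname{int}D_i$ misses $\partial P$ and contains $v_i$, so it lies inside $P$. Hence the square corners passed between consecutive paths are convex vertices of $P$. All other vertices lie on the paths $\pi_i$.

The internal vertices of $\pi_i$ all turn the same way. If they are reflex, $\pi_i$ meets one chain. Otherwise only its two ends can be reflex. So $P$ has at most $2n$ chains. ∎

## 7. Polygons with holes: proof of Theorem 3

Here all cops may move on each turn. We adapt the argument of Aigner and Fromme [1] that a graph of girth at least five needs at least as many cops as its minimum degree. The graph we use need not be planar, because a cop gains little by standing at a crossing.

**Construction.** Let $G$ be the point–line incidence graph of the projective plane of order $q$. It is bipartite and $(q+1)$-regular, has $2(q^2+q+1)$ vertices, and has no 4-cycle. Draw it with straight edges and generic vertex positions. Then no three vertices are collinear, and only a vertex can lie on three edges. Let $Z$ be the union of the edges.

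Choose pairwise disjoint closed squares $D_v$ centred at the vertices, each meeting only the edges incident with its centre. Let $C_v$ be the concentric closed square of half the size. Let $B$ be a rectangle containing all the $D_v$ in its interior. For small $\varepsilon\ge0$, put
$$P(\varepsilon)=\Big(B\setminus\bigcup_v\operatorname{int}D_v\Big)\ \cup\ \big(Z+[-\varepsilon,\varepsilon]^2\big).$$

For small $\varepsilon>0$, the thickened edges cut each $D_v$ into $q+1$ disjoint polygonal holes, each with $O(1)$ vertices. So $P(\varepsilon)$ is a polygon with holes and has $O(q^3)$ vertices. Moving along an edge of $G$ is legal.

Say that a point *threatens* a vertex $w$ if it sees a point of $C_w$ in $P(\varepsilon)$.

**Claim.** For small enough $\varepsilon>0$ and every vertex $v$, a point outside $C_v$ threatens at most two neighbours of $v$.

Suppose not. By compactness and the finiteness of $G$, there are a vertex $v$, distinct neighbours $w_1,w_2,w_3$ of $v$, and a point $x\ne v$ that sees a point of each $C_{w_i}$ in $P(0)=\bigcap_{\varepsilon>0}P(\varepsilon)$.

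A nondegenerate segment in $P(0)$ with an end in $C_w$ begins along an edge incident with $w$. It cannot continue past either end of that edge, because no three vertices are collinear. Hence $x$ lies on an edge incident with each $w_i$.

These three edges are distinct, since the $w_i$ are pairwise nonadjacent. So $x$ is a vertex of $G$ and an end of all three edges. It is not one of the $w_i$, again by nonadjacency. Thus $v,w_1,x,w_2$ form a 4-cycle. This contradiction proves the claim.

**The robber's strategy.** Fix such an $\varepsilon$, and let there be $K\le q/2$ cops. If $C_v$ contains no cop, the cops threaten at most $2K<q+1$ neighbours of $v$. So some neighbour is unthreatened.

Initially some $C_v$ contains no cop, and the robber starts at an unthreatened neighbour of $v$. Whenever he stands at an unthreatened vertex $w$, no cop can be in $C_w$ after the next cop move. He is therefore not captured, and he can move to an unthreatened neighbour of $w$. He evades capture forever.

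Taking $q=7$ defeats three cops. Choosing a prime $q=\Theta(n^{1/3})$ by Bertrand's postulate gives the general bound. ∎
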